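\documentclass[reqno,10pt]{amsart}

\usepackage[a4paper,left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\lip}{\mathrm{Lip}}
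\newcommand{\qc}{\mathrm{qc}}
\newcommand{\ho}{\mathrm{hom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakly}{\rightharpoonup}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\rank}{rank}

\title[Compactness and homogenization in the $\Acal$-free setting]{A direct proof of $\Gamma$-compactness and stochastic homogenization\\ in the $\Acal$-free setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dal Maso, Ferreira, and Fonseca on the $\Gamma$-compactness of integral functionals on $\Acal$-free vector fields. We show directly that a sequence of functionals $\Gamma$-converges as soon as countably many minimum values on dyadic cubes converge, and that the limit integrand is the limit of a bounded submartingale formed from these values. Compactness then reduces to the Bolzano--Weierstrass theorem. The same criterion yields their results on homogenization without periodicity, by a change of variables, and on stochastic homogenization, by the subadditive ergodic theorem.
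\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Gradients, solenoidal fields, and solutions of the static Maxwell equations are examples of fields $u\in L^p(D;\R^d)$, on a bounded open set $D\subset\R^N$, that solve a system
\begin{equation}\label{eq:constraint}
\Acal u:=\sum_{i=1}^N A^i\partial_i u=0\quad\text{in }D
\end{equation}
with constant coefficients and constant rank (see \eqref{eq:rank}). The study of these $\Acal$-free fields goes back to the work of Murat and Tartar on compensated compactness \cite{Mur,Tar}. Fonseca and M\"uller \cite{FoMu} showed that $\Acal$-quasiconvexity of the integrand characterizes the weak lower semicontinuity of
\begin{equation}\label{eq:F}
F(u,D):=\int_D f(x,u(x))\,dx
\end{equation}
under the constraint \eqref{eq:constraint}. Periodic homogenization in this setting was treated in \cite{BFL}, and $\Gamma$-limits of general sequences were studied in \cite{AG} for divergence-free fields and in \cite{ADZ} for the pair $(\mathrm{curl},\mathrm{div})$.

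For an arbitrary operator of constant rank, Dal Maso, Ferreira, and Fonseca \cite{DFF} proved that every sequence of functionals \eqref{eq:F}, with uniform $p$-growth and $p$-Lipschitz bounds, has a subsequence that $\Gamma$-converges on the $\Acal$-free fields of every $D$ to a functional of the same form. They applied this to non-periodic and to stochastic homogenization. Their proof of compactness combines the localization method, an integral representation theorem, and the equi-integrable modification of sequences from \cite{FoMu}. For the applications, they identify the limit integrand by a blow-up argument and a comparison of three families of minimum problems.

\medskip\noindent\textbf{Aim and main result.}
Our aim is to derive the compactness theorem and both homogenization theorems, with no additional hypothesis, from a single criterion (see Theorem~\ref{thm:criterion}). It involves only the last family of minimum problems of \cite{DFF}. Its value $M_c^\eta(F,\xi,Q)$ is the infimum of $F(\xi+w,Q)$ over the fields $w$ with compact support in the cube $Q$ and zero mean, which violate \eqref{eq:constraint} by less than a tolerance $\eta$ (see Definition~\ref{def:M}). The criterion says that, if $M_c^{1/j}(F_k,\xi,Q)$ converges as $k\to\infty$ for all $j\in\N$, $\xi\in\Q^d$, and all dyadic cubes $Q$, then $(F_k)$ $\Gamma$-converges to the functional with integrand
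\begin{equation}\label{eq:formula-intro}
f(x,\xi)=\lim_{n\to\infty}\,\sup_{j\in\N}\,\lim_{k\to\infty}\frac{M_c^{1/j}(F_k,\xi,Q^n(x))}{|Q^n(x)|},
\end{equation}
where $Q^n(x)$ is the dyadic cube of side $2^{-n}$ at $x$. The hypothesis concerns countably many bounded sequences of real numbers, so it always holds along a subsequence. This is the compactness theorem (see Corollary~\ref{cor:compactness}).

\medskip\noindent\textbf{Strategy of the proof.}
We construct the integrand first and verify the $\Gamma$-convergence afterwards. Since $M_c^\eta$ is subadditive, the sequence indexed by $n$ in \eqref{eq:formula-intro} is a bounded submartingale, and so $f$ exists. For the lower bound, a cut-off turns a given sequence into competitors on each dyadic cube. For the upper bound, we place almost minimizers side by side. The tolerance $\eta$ is measured in $L^p$, so one Fourier multiplier makes the resulting field exactly $\Acal$-free by a correction that is \emph{small in $L^p$}. For this reason no equi-integrability is needed.

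The argument uses neither the abstract compactness of $\Gamma$-convergence, nor the De Giorgi--Letta criterion, nor an integral representation theorem, nor a blow-up, nor the semicontinuity and decomposition results of \cite{FoMu}. Beyond basic facts on Sobolev spaces and the sequential description of $\Gamma$-limits, it needs Doob's convergence theorem and Mikhlin's multiplier theorem. No result of \cite{DFF} is used.

\medskip\noindent\textbf{Homogenization.}
For integrands $f(x/\eps,\xi)$, a change of variables turns the hypothesis of the criterion into the convergence of minimum values on large cubes (see Theorem~\ref{thm:hom}). For stochastically periodic integrands, this convergence holds almost surely by the subadditive ergodic theorem (see Theorem~\ref{thm:stoch}). Formula \eqref{eq:formula-intro} takes the place of the characterizations by centered cubes in \cite[Sections 5 and 6]{DFF}. We do not reprove those, nor the complements in \cite[Section 3]{DFF} on functionals without a $p$-Lipschitz bound.

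\medskip\noindent\textbf{Origin of the ideas.}
The problem $M_c^\eta$, its subadditivity, and the form \eqref{eq:lip} of the $p$-Lipschitz condition are taken from \cite{DFF}, and the auxiliary topology from \cite{ADZ,DFF}. For gradients, the principle that local minimum values determine a $\Gamma$-limit is due to Dal Maso and Modica \cite{DMM1}. It was developed in \cite{BFM,BB} and by Anza Hafsa and Mandallena \cite{AHM}, whose work is the closest in spirit to our criterion. Cutting off and pasting cell minimizers is a classical way to prove homogenization theorems \cite{Mul,MM}. The cut-off in Lemma~\ref{lem:cut} is De Giorgi's averaging device \cite{DG}, and the multiplier in Lemma~\ref{lem:correct} is that of \cite{Mur} and \cite[Lemma 2.14]{FoMu}. Our contribution is the observation that these tools, applied to $M_c^\eta$ on dyadic cubes, are enough for all three theorems.

\section{Notation and preliminaries}

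We fix $N,d,l\in\N$, conjugate exponents $p,q\in(1,+\infty)$, and constants $c_0,c_1\ge1$. We write $\Ocal$ for the family of bounded open subsets of $\R^N$, and $\|\cdot\|_{p,D}$ for the norm of $L^p(D)$. Vectors and matrices carry the Euclidean scalar product. Cubes are open, with sides parallel to the axes, and $Q_r(x)$ has center $x$ and side $r$. For an integer $n\ge0$, let $\Dcal_n$ be the family of the dyadic cubes $2^{-n}(z+(0,1)^N)$, $z\in\Z^N$. We denote such a cube by $Q^n(x)$ when $x\in2^{-n}(z+[0,1)^N)$.

The matrices $A^1,\dots,A^N\in\R^{l\times d}$ satisfy the constant-rank condition: setting $\Abb(\lambda):=\sum_i\lambda_iA^i$,
\begin{equation}\label{eq:rank}
\rank\Abb(\lambda)\ \text{ does not depend on }\lambda\in\R^N\setminus\{0\}.
\end{equation}
Let $Au$ be the $l\times N$ matrix with columns $A^1u,\dots,A^Nu$, so that $\Acal u=\diverg(Au)$. For $D\in\Ocal$, the space $W^{1,q}_0(D)$ is normed by $\|\nabla\psi\|_{q,D}$, and $W^{-1,p}(D)$ is its dual. For $u\in L^p(D;\R^d)$ we set
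\[
\|u\|_D^\Acal:=\|u\|_{W^{-1,p}(D;\R^d)}+\|\Acal u\|_{W^{-1,p}(D;\R^l)},
\]
and we let $\ker\Acal_D$ be the closed subspace of $L^p(D;\R^d)$ defined by \eqref{eq:constraint}. Extending test functions by zero, we see that $\|u\|_B^\Acal\le\|u\|_D^\Acal$ for open $B\subset D$. By Rellich's theorem, a bounded sequence in $L^p(D)$ converges weakly if and only if it converges in $W^{-1,p}(D)$, and the limits agree.

A continuous function $g\colon\R^d\to\R$ is \emph{$\Acal$-quasiconvex} if, with $Y:=(0,1)^N$,
\begin{equation}\label{eq:qc}
g(\xi)\le\int_Yg(\xi+w(y))\,dy
\end{equation}
for all $\xi\in\R^d$ and all $Y$-periodic $w\in C^\infty(\R^N;\R^d)$ with $\Acal w=0$ and $\int_Yw\,dy=0$.

\begin{definition}\label{def:G}
Let $\Gcal$ be the set of functions $g\colon\R^d\to[0,+\infty)$ such that, for all $\xi,\zeta\in\R^d$,
\begin{gather}
\tfrac1{c_0}|\xi|^p-c_0\le g(\xi)\le c_0(1+|\xi|^p),\label{eq:growth}\\
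g(\xi)\le g(\zeta)+c_1\big(1+g(\zeta)^{1/q}+|\xi-\zeta|^{p-1}\big)|\xi-\zeta|.\label{eq:lip}
\end{gather}
A function $f\colon\R^N\times\R^d\to[0,+\infty)$, measurable in the first variable, belongs to $\Fcal_\lip$ if $f(x,\cdot)\in\Gcal$ for every $x$. It belongs to $\Fcal_\lip\cap\Fcal_\qc$ if, moreover, $f(x,\cdot)$ is $\Acal$-quasiconvex for every $x$.
\end{definition}

\begin{remark}\label{rem:G}
The right-hand side of \eqref{eq:lip} is a continuous, increasing, and concave function of $g(\zeta)$. Hence \eqref{eq:lip}, like \eqref{eq:growth}, is preserved by infima, suprema, pointwise limits, and averages. Moreover, the elements of $\Gcal$ are equi-Lipschitz on bounded sets. Therefore, a sequence in $\Gcal$ that converges on $\Q^d$ converges locally uniformly on $\R^d$ to an element of $\Gcal$.
\end{remark}

The compactness theorem of \cite{DFF} is stated for the following class, whose members are not assumed to be integrals.

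\begin{definition}\label{def:I}
Let $\Ical_\lip$ be the set of functionals $F(u,D)\in[0,+\infty)$, defined for $D\in\Ocal$ and $u\in L^p(D;\R^d)$, such that for all $D\in\Ocal$ and $u,v\in L^p(D;\R^d)$:
\begin{itemize}
\item[(a)] $\frac1{c_0}\|u\|_{p,D}^p-c_0|D|\le F(u,D)\le c_0(|D|+\|u\|_{p,D}^p)$;
\item[(b)] $B\mapsto F(u,B):=F(u|_B,B)$ is the restriction to the open subsets of $D$ of a nonnegative Borel measure;
\item[(c)] $F(u,D)\le F(v,D)+c_1\big(|D|^{1/q}+F(v,D)^{1/q}+\|u-v\|_{p,D}^{p-1}\big)\|u-v\|_{p,D}$.
\end{itemize}
\end{definition}

If $f\in\Fcal_\lip$, then \eqref{eq:F} defines an element of $\Ical_\lip$, by H\"older's inequality. By (a), the measure in (b) vanishes on Lebesgue null sets. Thus $F(u,\cdot)$ is increasing, and it is additive on \emph{partitions} of $D$, by which we mean finite families of disjoint open subsets that cover $D$ up to a null set. By (a) and (c), for every $K>0$ there is $L>0$ such that
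\begin{equation}\label{eq:L}
|F(u,D)-F(v,D)|\le L\|u-v\|_{p,D}\quad\text{whenever }F\in\Ical_\lip\text{ and }|D|,\ \|u\|_{p,D},\ \|v\|_{p,D}\le K.
\end{equation}

\begin{definition}\label{def:both}
Let $F_k,F\in\Ical_\lip$. We say that $(F_k)$ \emph{$\Gamma$-converges to $F$ in both senses} if, for every $D\in\Ocal$:
\begin{itemize}
\item[(A)] $F_k(\cdot,D)$ $\Gamma$-converges to $F(\cdot,D)$ on $L^p(D;\R^d)$ for the norm $\|\cdot\|_D^\Acal$;
\item[(B)] the restrictions of $F_k(\cdot,D)$ to $\ker\Acal_D$ $\Gamma$-converge to that of $F(\cdot,D)$ for the weak topology of $L^p(D;\R^d)$.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:seq}
Both $\Gamma$-limits are described by the usual two inequalities along sequences; see \cite[Propositions 8.1 and 8.16]{DM}, the latter being applicable because (a) gives equi-coercivity. In $\ker\Acal_D$, weak convergence implies convergence for $\|\cdot\|_D^\Acal$. Hence (A) and (B) hold if, for every $u\in L^p(D;\R^d)$:
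\begin{itemize}
\item[(LI)] $F(u,D)\le\liminf_kF_k(u_k,D)$ whenever $\|u_k-u\|_D^\Acal\to0$;
\item[(LS)] there are $z_k\in\ker\Acal_D$ such that $z_k\weakly0$ in $L^p(D;\R^d)$ and $\limsup_kF_k(u+z_k,D)\le F(u,D)$.
\end{itemize}
\end{remark}

\section{Minimum problems with a relaxed constraint}

In this section, we recall the minimum problems of \cite[Definition 6.5]{DFF} and prove the three facts about them that we need.

\begin{definition}\label{def:M}
Given a nonempty $D\in\Ocal$ and $\eta>0$, let $\Ucal_c^\eta(D)$ be the set of all $w\in L^p(D;\R^d)$, with compact support in $D$ and $\int_Dw\,dx=0$, for which there is $V\in L^p(D;\R^{l\times N})$ such that
\begin{equation}\label{eq:V}
\int_D|V|^p\,dx<\eta|D|\quad\text{and}\quad\int_DAw\cdot\nabla\psi\,dx=\int_DV\cdot\nabla\psi\,dx\quad\text{for all }\psi\in W^{1,q}(D;\R^l).
\end{equation}
For $F\in\Ical_\lip$ and $\xi\in\R^d$ we set
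\[
M_c^\eta(F,\xi,D):=\inf\{F(\xi+w,D):w\in\Ucal_c^\eta(D)\},
\]
and $M_c^\eta(F,\xi,\emptyset):=0$. When $F$ is given by \eqref{eq:F}, we also write $M_c^\eta(f,\xi,D)$.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $F\in\Ical_\lip$, let $D\in\Ocal$ be nonempty, and let $\eta>0$.
\begin{itemize}
\item[(i)] The function $M_c^\eta(F,\cdot,D)/|D|$ belongs to $\Gcal$, and it is nonincreasing in $\eta$.
\item[(ii)] If $D_1,\dots,D_m\subset D$ are disjoint open sets and $w_i\in\Ucal_c^\eta(D_i)$ are extended by zero, then $\sum_iw_i\in\Ucal_c^\eta(D)$. If these sets form a partition of $D$, then $M_c^\eta(F,\xi,D)\le\sum_iM_c^\eta(F,\xi,D_i)$ for every $\xi\in\R^d$.
\end{itemize}
\end{lemma}

\begin{proof}
For $w\in\Ucal_c^\eta(D)$, the function $\xi\mapsto F(\xi+w,D)/|D|$ satisfies \eqref{eq:lip} by (c). It satisfies the lower bound in \eqref{eq:growth} by (a) and Jensen's inequality, since $w$ has zero mean. Both properties pass to the infimum, and the choice $w=0$ gives the upper bound. Since $\Ucal_c^\eta(D)$ increases with $\eta$, (i) follows.

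In (ii), let $V_i$ correspond to $w_i$, and extend it by zero. The restriction to $D_i$ of a function in $W^{1,q}(D;\R^l)$ lies in $W^{1,q}(D_i;\R^l)$, so $\sum_iw_i$ and $\sum_iV_i$ satisfy \eqref{eq:V}. The last assertion follows from the additivity of $F$.
\end{proof}

The next lemma produces competitors and will give the lower bound.

\begin{lemma}\label{lem:cut}
Let $(F_k)\subset\Ical_\lip$, let $Q$ be a cube, and let $(w_k)$ be bounded in $L^p(Q;\R^d)$, with $\|w_k\|_Q^\Acal\to0$. Then, for all $\xi\in\R^d$ and $\eta>0$,
\[
\liminf_{k\to\infty}M_c^\eta(F_k,\xi,Q)\le\liminf_{k\to\infty}F_k(\xi+w_k,Q).
\]
\end{lemma}

\begin{proof}
Fix $h\in\N$, cubes $U_0\subset\subset U_1\subset\subset\dots\subset\subset U_h\subset\subset Q$ with $|Q\setminus U_0|\le1/h$, and functions $\varphi_i\in C_c^\infty(U_i;[0,1])$ equal to $1$ on $U_{i-1}$, for $i=1,\dots,h$. For each $k$, choose $i=i(k)$ such that
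\[
\int_{U_i\setminus U_{i-1}}|w_k|^p\,dx\le\frac1h\int_Q|w_k|^p\,dx,
\]
and set $\phi_k:=\varphi_{i(k)}$. Splitting $Q$ into $U_{i-1}$ and $Q\setminus\overline U_{i-1}$, we obtain
\begin{equation}\label{eq:cut}
F_k(\xi+\phi_kw_k,Q)\le F_k(\xi+w_k,U_{i-1})+c_0\int_{Q\setminus U_{i-1}}\big(1+|\xi+\phi_kw_k|^p\big)\,dx\le F_k(\xi+w_k,Q)+\frac Ch,
\end{equation}
with $C$ independent of $h$ and $k$. Since $\phi_k$ ranges over a finite set, $a_k:=\int_Q\phi_kw_k\,dx\to0$. Fix $\theta\in C_c^\infty(Q)$ with integral $1$. Then $v_k:=\phi_kw_k-a_k\theta$ has compact support in $Q$ and zero mean.

For $\psi\in W^{1,q}(Q;\R^l)$, the product rule gives
\[
\int_QA(\phi_kw_k)\cdot\nabla\psi\,dx=\int_QAw_k\cdot\nabla(\phi_k\psi)\,dx-\sum_{j=1}^N\int_Qw_k\cdot(A^j)^T\psi\,\partial_j\phi_k\,dx.
\]
If $\psi$ has zero mean, the Poincar\'e--Wirtinger inequality bounds the norms of $\phi_k\psi$ and $\psi\,\partial_j\phi_k$ in $W_0^{1,q}(Q;\R^l)$ by $C_h\|\nabla\psi\|_{q,Q}$, with $C_h$ independent of $k$. After enlarging $C_h$, we get
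\[
\Big|\int_QAv_k\cdot\nabla\psi\,dx\Big|\le C_h\big(\|w_k\|_Q^\Acal+|a_k|\big)\|\nabla\psi\|_{q,Q}.
\]
Adding a constant to $\psi$ changes neither side, so this holds for all $\psi\in W^{1,q}(Q;\R^l)$. By the Hahn--Banach theorem in $L^q(Q;\R^{l\times N})$, the functional $\nabla\psi\mapsto\int_QAv_k\cdot\nabla\psi\,dx$ is represented by a field $V_k$ with $\|V_k\|_{p,Q}\to0$. Thus $v_k\in\Ucal_c^\eta(Q)$ for large $k$. By \eqref{eq:L} and \eqref{eq:cut},
\[
M_c^\eta(F_k,\xi,Q)\le F_k(\xi+v_k,Q)\le F_k(\xi+w_k,Q)+\frac Ch+o(1)\quad\text{as }k\to\infty.
\]
We conclude by letting $k\to\infty$ and then $h\to\infty$.
\end{proof}

The last lemma restores the exact constraint and will give the upper bound.

\begin{lemma}\label{lem:correct}
There is $C>0$, depending only on $\Acal$ and $p$, such that for every $w\in\Ucal_c^\eta(D)$ there exists $z\in\ker\Acal_D$ with $\|z-w\|_{p,D}\le C(\eta|D|)^{1/p}$.
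\end{lemma}

\begin{proof}
By \eqref{eq:rank}, the orthogonal projection $\Pi(\lambda)$ onto $\ker\Abb(\lambda)$ is smooth on $\R^N\setminus\{0\}$. So is the Moore--Penrose inverse $\Abb^\dagger=(\Abb^T\Abb+\Pi)^{-1}\Abb^T$, which satisfies $\Abb\Abb^\dagger\Abb=\Abb$ and $\Abb^\dagger(t\lambda)=t^{-1}\Abb^\dagger(\lambda)$ for $t\neq0$. Define the operator $R$ through the Fourier transform by
\[
\widehat{RV}(\lambda):=\Abb^\dagger(\lambda)\,\widehat V(\lambda)\lambda.
\]
Its symbol is homogeneous of degree $0$ and smooth away from the origin. Mikhlin's theorem states that such multipliers are bounded on $L^p(\R^N)$ for $1<p<\infty$ (see \cite[Chapter IV, \S3]{St}). As the symbol is also real and even, $R$ maps $L^p(\R^N;\R^{l\times N})$ boundedly into $L^p(\R^N;\R^d)$.

Let $V$ be as in \eqref{eq:V}, and extend $w$ and $V$ by zero. Then $\Acal w=\diverg V$ in $\R^N$. Their mollifications $w_\delta,V_\delta\in C_c^\infty$ satisfy the same equation, that is, $\Abb(\lambda)\widehat{w_\delta}(\lambda)=\widehat{V_\delta}(\lambda)\lambda$. Hence $\Abb\,\widehat{RV_\delta}=\Abb\Abb^\dagger\Abb\,\widehat{w_\delta}=\Abb\,\widehat{w_\delta}$, which means that $\Acal(w_\delta-RV_\delta)=0$. Letting $\delta\to0$, we find that $z:=(w-RV)|_D$ has the required properties.
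\end{proof}

\section{\texorpdfstring{$\Gamma$}{Gamma}-convergence from minimum values on dyadic cubes}

In this section, we prove the criterion and deduce the compactness theorem.

\begin{theorem}\label{thm:criterion}
Let $(F_k)\subset\Ical_\lip$, and assume that the limit
\begin{equation}\label{eq:hyp}
g_Q^j(\xi):=\lim_{k\to\infty}\frac{M_c^{1/j}(F_k,\xi,Q)}{|Q|}
\end{equation}
exists for every dyadic cube $Q$, every $j\in\N$, and every $\xi\in\Q^d$. Then it exists for every $\xi\in\R^d$. Setting $g_Q:=\sup_jg_Q^j$, there is $f\in\Fcal_\lip\cap\Fcal_\qc$ such that
\begin{equation}\label{eq:f}
f(x,\xi)=\lim_{n\to\infty}g_{Q^n(x)}(\xi)\quad\text{for a.e. }x\in\R^N\text{ and every }\xi\in\R^d,
\end{equation}
and $(F_k)$ $\Gamma$-converges in both senses to the functional $F$ defined by \eqref{eq:F}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic}(i) and Remark~\ref{rem:G}, the limit \eqref{eq:hyp} exists on all of $\R^d$, the functions $g_Q^j$ and $g_Q$ belong to $\Gcal$, and $g_Q^j$ increases to $g_Q$ as $j\to\infty$. We set $g_n(x,\xi):=g_{Q^n(x)}(\xi)$, so that $g_n\in\Fcal_\lip$.

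\medskip
\textit{Step 1 (Construction of $f$).}
We apply Lemma~\ref{lem:basic}(ii) to the partition of $Q\in\Dcal_n$ into cubes of $\Dcal_{n+1}$. Letting $k\to\infty$ and then $j\to\infty$, we get
\[
\int_Qg_n(x,\xi)\,dx\le\int_Qg_{n+1}(x,\xi)\,dx\quad\text{for every }Q\in\Dcal_n.
\]
Thus, on each cube of $\Dcal_0$, the sequence $(g_n(\cdot,\xi))_n$ is a uniformly bounded submartingale for the dyadic filtration. By Doob's theorem \cite[Chapter 11]{Wi}, every such submartingale converges almost everywhere. Applying this to all $\xi\in\Q^d$ and using Remark~\ref{rem:G}, we find that
\begin{equation}\label{eq:locunif}
g_n(x,\cdot)\to f(x,\cdot)\in\Gcal\quad\text{locally uniformly on }\R^d,\text{ for a.e. }x\in\R^N.
\end{equation}
On the exceptional null set, we let $f(x,\cdot)$ be a fixed element of $\Gcal$. Then $f\in\Fcal_\lip$, and \eqref{eq:f} holds.

\medskip
\textit{Step 2 (Approximation of $F$ by finite sums).}
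In Steps 2--4 we fix a nonempty $D\in\Ocal$ and $u\in L^p(D;\R^d)$. The constants $C$ and $L$ never depend on $n$ or $k$. Let $\Dcal_n(D)$ be the finite family of the cubes of $\Dcal_n$ contained in $D$, and let $D_n$ be their union. The indicator functions of $D_n$ converge a.e.\ to that of $D$. Let $\xi_Q$ be the mean of $u$ on $Q$, and let $u^n$ be equal to $\xi_Q$ on each $Q\in\Dcal_n(D)$ and to $0$ elsewhere. Then $\|u^n\|_{p,D}\le\|u\|_{p,D}$ by Jensen's inequality, and $u^n\to u$ in $L^p(D;\R^d)$ by the density of $C_c(D;\R^d)$. We claim that
\begin{equation}\label{eq:S}
S_n:=\sum_{Q\in\Dcal_n(D)}|Q|\,g_Q(\xi_Q)=\int_{D_n}g_n(x,u^n(x))\,dx\longrightarrow F(u,D).
\end{equation}
Indeed, by \eqref{eq:L}, replacing $u^n$ with $u$ changes the integral by at most $L\|u^n-u\|_{p,D}$. The new integrals converge to $F(u,D)$ by \eqref{eq:locunif}, \eqref{eq:growth}, and dominated convergence.

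\medskip
\textit{Step 3 (Proof of {\rm(LI)}).}
Let $\|u_k-u\|_D^\Acal\to0$. Passing to a subsequence, which does not affect \eqref{eq:hyp}, we may assume that $F_k(u_k,D)$ has a finite limit. By (a), the sequence $w_k:=u_k-u$ is then bounded in $L^p(D;\R^d)$. By \eqref{eq:L} and (b),
\[
F_k(u_k,D)+L\|u^n-u\|_{p,D}\ge F_k(u^n+w_k,D)\ge\sum_{Q\in\Dcal_n(D)}F_k(\xi_Q+w_k,Q).
\]
Lemma~\ref{lem:cut} applies on each of these cubes, and gives, for all $j$ and $n$,
\[
\lim_{k\to\infty}F_k(u_k,D)+L\|u^n-u\|_{p,D}\ge\sum_{Q\in\Dcal_n(D)}|Q|\,g_Q^j(\xi_Q).
\]
Letting $j\to\infty$ and then $n\to\infty$, we obtain (LI) from \eqref{eq:S}.

\medskip
\textit{Step 4 (Proof of {\rm(LS)}).}
For $n,k\ge1$, we define $w_k^n$ on each $Q\in\Dcal_n(D)$ as an element of $\Ucal_c^{1/n}(Q)$ such that
\[
F_k(\xi_Q+w_k^n,Q)\le M_c^{1/n}(F_k,\xi_Q,Q)+|Q|/k,
\]
and we set $w_k^n:=0$ elsewhere. Then $w_k^n\in\Ucal_c^{1/n}(D)$ by Lemma~\ref{lem:basic}(ii), and
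\begin{equation}\label{eq:glue}
F_k(u^n+w_k^n,D)\le\sum_{Q\in\Dcal_n(D)}M_c^{1/n}(F_k,\xi_Q,Q)+\frac{|D|}k+c_0|D\setminus D_n|.
\end{equation}
By Lemma~\ref{lem:basic}(i), the right-hand side is at most $c_0(|D|+\|u\|_{p,D}^p)+|D|$. Hence $\|w_k^n\|_{p,D}\le C$ by (a). Let $\psi\in W_0^{1,q}(D;\R^d)$, and let $\psi_Q$ be its mean on $Q$. As $w_k^n$ has zero mean on each cube, the Poincar\'e--Wirtinger and H\"older inequalities give
\[
\Big|\int_Dw_k^n\cdot\psi\,dx\Big|=\Big|\sum_{Q\in\Dcal_n(D)}\int_Qw_k^n\cdot(\psi-\psi_Q)\,dx\Big|\le C2^{-n}\|\nabla\psi\|_{q,D}.
\]
Lemma~\ref{lem:correct} provides $z_k^n\in\ker\Acal_D$ with $\|z_k^n-w_k^n\|_{p,D}\le Cn^{-1/p}$. Therefore,
\begin{equation}\label{eq:z}
\|z_k^n\|_{p,D}\le C\quad\text{and}\quad\|z_k^n\|_{W^{-1,p}(D;\R^d)}\le C(2^{-n}+n^{-1/p}).
\end{equation}
From \eqref{eq:L}, \eqref{eq:glue}, and $g_Q^n\le g_Q$, we deduce that
\[
\limsup_{k\to\infty}F_k(u+z_k^n,D)\le T_n:=S_n+c_0|D\setminus D_n|+L\big(\|u^n-u\|_{p,D}+Cn^{-1/p}\big),
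\]
and $T_n\to F(u,D)$ by \eqref{eq:S}. Choose $k_1<k_2<\cdots$ such that $F_k(u+z_k^n,D)\le T_n+1/n$ for $k\ge k_n$. Set $z_k:=z_k^n$ for $k_n\le k<k_{n+1}$, and $z_k:=0$ for $k<k_1$. By \eqref{eq:z}, $z_k\weakly0$, and (LS) follows. By Remark~\ref{rem:seq}, this completes the proof of the $\Gamma$-convergence in both senses.

\medskip
\textit{Step 5 ($\Acal$-quasiconvexity).}
We use the standard test with periodic oscillations. Let $Q$ be a dyadic cube, let $\xi$ and $w$ be as in \eqref{eq:qc}, and set $w_n(x):=w(2^nx)$. These fields are $\Acal$-free and converge weakly to $0$, so $\|w_n\|_Q^\Acal\to0$. On each cube of $\Dcal_n$, the function $g_n$ does not depend on $x$, and $w_n$ runs through one period. Hence, for large $n$,
\[
\int_Qg_n(x,\xi+w_n(x))\,dx=\int_Q\int_Yg_n(x,\xi+w(y))\,dy\,dx.
\]
Since $w$ is bounded, \eqref{eq:locunif} and dominated convergence allow us to replace $g_n$ with $f$ on both sides, with an error that tends to $0$. Being a $\Gamma$-limit, $F(\cdot,Q)$ is lower semicontinuous for $\|\cdot\|_Q^\Acal$. Therefore,
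\[
\int_Qf(x,\xi)\,dx\le\liminf_{n\to\infty}F(\xi+w_n,Q)=\int_Y\int_Qf(x,\xi+w(y))\,dx\,dy.
\]
Thus the average $f_Q:=|Q|^{-1}\int_Qf(x,\cdot)\,dx\in\Gcal$ is $\Acal$-quasiconvex. By Lebesgue's differentiation theorem and Remark~\ref{rem:G}, for all $x$ outside a null set $E$ we have $f_{Q^n(x)}\to f(x,\cdot)$ locally uniformly, and so $f(x,\cdot)$ is $\Acal$-quasiconvex. For $x\in E$ we redefine $f(x,\cdot):=f(x_0,\cdot)$, with $x_0\notin E$ fixed. This affects neither $F$ nor \eqref{eq:f}, and now $f\in\Fcal_\lip\cap\Fcal_\qc$.
\end{proof}

We can now prove the compactness theorem \cite[Corollary 4.7]{DFF}, together with its unconstrained counterpart \cite[Corollary 3.4]{DFF}.

\begin{corollary}[Compactness]\label{cor:compactness}
Every sequence in $\Ical_\lip$, and in particular every sequence of functionals \eqref{eq:F} with integrands in $\Fcal_\lip$, has a subsequence that $\Gamma$-converges in both senses to a functional $F$ of the form \eqref{eq:F}, with $f\in\Fcal_\lip\cap\Fcal_\qc$. Moreover, $F(\cdot,D)$ is lower semicontinuous for $\|\cdot\|_D^\Acal$ for every $D\in\Ocal$.
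\end{corollary}

\begin{proof}
The sequences in \eqref{eq:hyp} are countably many, and each is bounded by Lemma~\ref{lem:basic}(i). By a diagonal argument, they all converge along one subsequence, to which Theorem~\ref{thm:criterion} applies. The last assertion holds because $\Gamma$-limits are lower semicontinuous.
\end{proof}

\begin{remark}
Condition \eqref{eq:rank} was used only in Lemma~\ref{lem:correct}. Since \eqref{eq:V} gives $\|\Acal w_k^n\|_{W^{-1,p}(D;\R^l)}\le(|D|/n)^{1/p}$, we may use $w_k^n$ in place of $z_k^n$ in Step 4 to prove (A). Hence (A) holds for arbitrary matrices $A^i$.
\end{remark}

\section{Homogenization without periodicity}

In this section, we recover \cite[Theorem 7.1]{DFF}. Given $f\in\Fcal_\lip$ and $\eps>0$, let $F_\eps$ be the functional with integrand $f_\eps(x,\xi):=f(x/\eps,\xi)$. Convergence as $\eps\to0^+$ means convergence along every sequence $\eps_k\to0^+$.

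\begin{theorem}\label{thm:hom}
Let $f\in\Fcal_\lip$. Assume that, for all $j\in\N$, $\xi\in\Q^d$, and $x\in\R^N$, the limit
\begin{equation}\label{eq:large}
f_\ho^j(\xi):=\lim_{r\to+\infty}\frac{M_c^{1/j}(f,\xi,Q_r(rx))}{r^N}
\end{equation}
exists and does not depend on $x$. Then the same is true for all $\xi\in\R^d$, and $f_\ho^j\in\Gcal$. The function $f_\ho:=\sup_jf_\ho^j=\lim_jf_\ho^j$ belongs to $\Gcal$ and is $\Acal$-quasiconvex. As $\eps\to0^+$, the functionals $F_\eps$ $\Gamma$-converge in both senses to $F_\ho(u,D):=\int_Df_\ho(u(x))\,dx$.
\end{theorem}

\begin{proof}
The extension of \eqref{eq:large} to $\R^d$, the monotonicity in $j$, and the inclusions $f_\ho^j,f_\ho\in\Gcal$ follow from Lemma~\ref{lem:basic}(i) and Remark~\ref{rem:G}. A pair $(w,V)$ satisfies the conditions of Definition~\ref{def:M} on $D/\eps$ if and only if $(w(\cdot/\eps),V(\cdot/\eps))$ satisfies them on $D$, with the same $\eta$. Hence, setting $r:=\rho/\eps$,
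\[
\frac{M_c^{1/j}(f_\eps,\xi,Q_\rho(x))}{\rho^N}=\frac{M_c^{1/j}(f,\xi,Q_r(rx/\rho))}{r^N}\longrightarrow f_\ho^j(\xi)\quad\text{as }\eps\to0^+.
\]
Thus, along every sequence $\eps_k\to0^+$, \eqref{eq:hyp} holds with $g_Q^j=f_\ho^j$ for all $Q$. By \eqref{eq:f}, the integrand given by Theorem~\ref{thm:criterion} equals $f_\ho$ for a.e.\ $x$, and the remaining assertions follow.
\end{proof}

\section{Stochastic homogenization}

In this section, we recover \cite[Theorem 8.5]{DFF}. Let $(\tau_z)_{z\in\Z^N}$ be a group of measure-preserving transformations of a probability space $(\Omega,\Tcal,P)$. The group is \emph{ergodic} if every invariant set in $\Tcal$ has probability $0$ or $1$.

\begin{definition}
A \emph{stochastically periodic integrand} is a function $f\colon\Omega\times\R^N\times\R^d\to[0,+\infty)$, measurable for the product of $\Tcal$, the Lebesgue $\sigma$-algebra of $\R^N$, and the Borel $\sigma$-algebra of $\R^d$, such that $f(\omega):=f(\omega,\cdot,\cdot)\in\Fcal_\lip$ and $f(\omega,x+z,\xi)=f(\tau_z\omega,x,\xi)$ for all $\omega$, $x$, $\xi$, and $z\in\Z^N$.
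\end{definition}

As in \cite{DFF}, the probabilistic input is the subadditive ergodic theorem of Akcoglu and Krengel \cite{AK}. We use it in the form given in \cite{DMM2}; see also \cite{LM}.

\begin{theorem}\label{thm:ergodic}
Let $\Phi\colon\Omega\times\Ocal\to[0,+\infty)$ be measurable in $\omega$. Assume that there is $c>0$ such that
\[
\Phi(\omega,D)\le c|D|,\qquad\Phi(\omega,D+z)=\Phi(\tau_z\omega,D),\qquad\Phi(\omega,D)\le\sum_i\Phi(\omega,D_i)
\]
for all $\omega\in\Omega$, $D\in\Ocal$, $z\in\Z^N$, and all partitions $(D_i)$ of $D$. Then there are a measurable function $\varphi$ and a set of probability $1$ on which $\Phi(\omega,rQ)/|rQ|\to\varphi(\omega)$ as $r\to+\infty$, for every cube $Q$. If the group is ergodic, $\varphi$ is almost surely constant.
\end{theorem}

\begin{theorem}\label{thm:stoch}
Let $f$ be a stochastically periodic integrand. There is an invariant set $\Omega'\in\Tcal$, with $P(\Omega')=1$, such that for all $\omega\in\Omega'$, $j\in\N$, $\xi\in\R^d$, and $x\in\R^N$ the limit
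\[
f_\ho^j(\omega,\xi):=\lim_{r\to+\infty}\frac{M_c^{1/j}(f(\omega),\xi,Q_r(rx))}{r^N}
\]
exists, does not depend on $x$, and is continuous in $\xi$. Set $f_\ho:=\sup_jf_\ho^j=\lim_jf_\ho^j$ on $\Omega'\times\R^d$, and $f_\ho(\omega,\xi):=\int_{\Omega'}f_\ho(\omega',\xi)\,dP(\omega')$ for $\omega\notin\Omega'$. Then:
\begin{itemize}
\item[(i)] $f_\ho$ is a stochastically periodic integrand, and $f_\ho(\omega,\cdot)$ is $\Acal$-quasiconvex for every $\omega\in\Omega$;
\item[(ii)] for every $\omega\in\Omega'$, the functionals $\int_Df(\omega,x/\eps,u(x))\,dx$ $\Gamma$-converge in both senses, as $\eps\to0^+$, to $\int_Df_\ho(\omega,u(x))\,dx$;
\item[(iii)] if the group is ergodic, $\Omega'$ can be chosen so that $f_\ho^j$ and $f_\ho$ do not depend on $\omega$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $j\in\N$ and $\xi\in\Q^d$, and set $\Phi(\omega,D):=M_c^{1/j}(f(\omega),\xi,D)$. By \eqref{eq:L}, the infimum may be taken over a countable $L^p$-dense subset of $\Ucal_c^{1/j}(D)$, which does not depend on $\omega$. Hence $\Phi$ is measurable, by Fubini's theorem. The identity $\Phi(\omega,D+z)=\Phi(\tau_z\omega,D)$ follows by translation, and the other hypotheses of Theorem~\ref{thm:ergodic} from Lemma~\ref{lem:basic}.

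Since there are countably many pairs $(j,\xi)$, we obtain a set $\Omega_0$ of probability $1$ on which $f(\omega)$ satisfies the hypothesis of Theorem~\ref{thm:hom}, with limits measurable in $\omega$. In the ergodic case, we choose $\Omega_0$ so that all these limits are constant on it. Let $\Omega':=\bigcap_z\tau_z(\Omega_0)$. Theorem~\ref{thm:hom} gives the assertions on $f_\ho^j$, as well as (ii) and, by continuity in $\xi$, (iii).

It remains to prove (i). For $\omega\in\Omega'$, the function $f_\ho(\omega,\cdot)$ is in $\Gcal$ and is $\Acal$-quasiconvex by Theorem~\ref{thm:hom}. Both properties pass to the average over $\Omega'$. Being measurable in $\omega$ and continuous in $\xi$, the function $f_\ho$ is jointly measurable. Finally, subadditivity gives $\Phi(\omega,Q')\le\Phi(\omega,Q)+c|Q'\setminus Q|$ for cubes $Q\subset Q'$. With $s:=2|z|$ and $r>s$, we have $Q_{r-s}(0)\subset Q_r(z)\subset Q_{r+s}(0)$, and so
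\[
\Phi(\omega,Q_{r+s}(0))-O(r^{N-1})\le\Phi(\omega,Q_r(z))=\Phi(\tau_z\omega,Q_r(0))\le\Phi(\omega,Q_{r-s}(0))+O(r^{N-1}).
\]
Dividing by $r^N$ and letting $r\to+\infty$, we get $f_\ho^j(\tau_z\omega,\xi)=f_\ho^j(\omega,\xi)$ on $\Omega'$, first for $\xi\in\Q^d$ and then for all $\xi$. As $\Omega'$ is invariant, $f_\ho(\tau_z\omega,\xi)=f_\ho(\omega,\xi)$ for every $\omega\in\Omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} M.~A. Akcoglu and U.~Krengel. Ergodic theorems for superadditive processes. \emph{J. Reine Angew. Math.}, 323:53--67, 1981.

\bibitem{ADZ} N.~Ansini, G.~Dal Maso, and C.~I. Zeppieri. New results on $\Gamma$-limits of integral functionals. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 31:185--202, 2014.

\bibitem{AG} N.~Ansini and A.~Garroni. $\Gamma$-convergence of functionals on divergence-free fields. \emph{ESAIM Control Optim. Calc. Var.}, 13:809--828, 2007.

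\bibitem{AHM} O.~Anza Hafsa and J.-P. Mandallena. $\Gamma$-limits of functionals determined by their infima. \emph{J. Convex Anal.}, 23:103--137, 2016.

\bibitem{BB} G.~Bouchitt\'e and M.~Bellieud. Regularization of a set function -- application to integral representation. \emph{Ricerche Mat.}, 49(suppl.):79--93, 2000.

\bibitem{BFM} G.~Bouchitt\'e, I.~Fonseca, and L.~Mascarenhas. A global method for relaxation. \emph{Arch. Rational Mech. Anal.}, 145:51--98, 1998.

\bibitem{BFL} A.~Braides, I.~Fonseca, and G.~Leoni. $\Acal$-quasiconvexity: relaxation and homogenization. \emph{ESAIM Control Optim. Calc. Var.}, 5:539--577, 2000.

\bibitem{DM} G.~Dal Maso. \emph{An Introduction to $\Gamma$-Convergence}. Birkh\"auser, Boston, 1993.

\bibitem{DFF} G.~Dal Maso, R.~Ferreira, and I.~Fonseca. $\Gamma$-convergence and stochastic homogenization for functionals in the $\Acal$-free setting. arXiv:2509.00726, 2025.

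\bibitem{DMM1} G.~Dal Maso and L.~Modica. Integral functionals determined by their minima. \emph{Rend. Sem. Mat. Univ. Padova}, 76:255--267, 1986.

\bibitem{DMM2} G.~Dal Maso and L.~Modica. Nonlinear stochastic homogenization and ergodic theory. \emph{J. Reine Angew. Math.}, 368:28--42, 1986.

\bibitem{DG} E.~De Giorgi. Sulla convergenza di alcune successioni di integrali del tipo dell'area. \emph{Rend. Mat.}, 8:277--294, 1975.

\bibitem{FoMu} I.~Fonseca and S.~M\"uller. $\Acal$-quasiconvexity, lower semicontinuity, and Young measures. \emph{SIAM J. Math. Anal.}, 30:1355--1390, 1999.

\bibitem{LM} C.~Licht and G.~Michaille. Global-local subadditive ergodic theorems and application to homogenization in elasticity. \emph{Ann. Math. Blaise Pascal}, 9:21--62, 2002.

\bibitem{MM} K.~Messaoudi and G.~Michaille. Stochastic homogenization of nonconvex integral functionals. \emph{RAIRO Mod\'el. Math. Anal. Num\'er.}, 28:329--356, 1994.

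\bibitem{Mul} S.~M\"uller. Homogenization of nonconvex integral functionals and cellular elastic materials. \emph{Arch. Rational Mech. Anal.}, 99:189--212, 1987.

\bibitem{Mur} F.~Murat. Compacit\'e par compensation: condition n\'ecessaire et suffisante de continuit\'e faible sous une hypoth\`ese de rang constant. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 8:69--102, 1981.

\bibitem{St} E.~M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\bibitem{Tar} L.~Tartar. Compensated compactness and applications to partial differential equations. In \emph{Nonlinear Analysis and Mechanics: Heriot-Watt Symposium, Vol.~IV}, pages 136--212. Pitman, 1979.

\bibitem{Wi} D.~Williams. \emph{Probability with Martingales}. Cambridge University Press, 1991.

\end{thebibliography}

\end{document}
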